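# A short proof of the Chan–Grzesik–Král'–Noel theorem on cycles of length three and four in tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Grzesik, Král' and Noel proved the Linial–Morgenstern conjecture on the minimum density of 4-cycles for tournaments with 3-cycle density at least 1/72. They also described the extremal examples for densities at least 1/32. We give a one-page proof of their inequality, whose main step is Pythagoras' theorem applied to a Perron vector. The proof yields their description of the extremal examples, and it determines the extremal matrices in the rest of the range. A separate short argument proves the conjecture at every density $1/(8k^2)$.

## 1. Introduction

Let $t(C_\ell,T)$ be the homomorphism density of the directed $\ell$-cycle in a tournament $T$. A *tournament matrix* is a non-negative $n\times n$ matrix $A$ with $A+A^{\mathsf T}=J$, where $J$ denotes an all-ones matrix. Put $\sigma_\ell(A)=\operatorname{tr}(A^\ell)/n^\ell$. A *tournament limit* is a measurable function $W:[0,1]^2\to[0,1]$ with $W(x,y)+W(y,x)=1$. Its cycle densities are
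$$t(C_\ell,W)=\int W(x_1,x_2)W(x_2,x_3)\cdots W(x_\ell,x_1)\,dx_1\cdots dx_\ell .$$

For $z\in(0,1]$, put $k=\lfloor 1/z\rfloor$ and define
$$g\left(\frac{kz^3+(1-kz)^3}{8}\right)=\frac{kz^4+(1-kz)^4}{16},\qquad g(0)=0 .$$
The argument of $g$ is continuous and strictly increasing in $z$, so this defines a continuous function on $[0,1/8]$. The arguments $1/72$ and $1/32$ correspond to $z=1/3$ and $z=1/2$.

The two fractions are the limiting 3-cycle and 4-cycle densities of a blow-up of a transitive tournament. The blow-up has $k$ parts of relative size $z$ and one of relative size $1-kz$, and each part is oriented at random. Linial and Morgenstern [5] conjectured that every tournament satisfies $t(C_4,T)\ge g(t(C_3,T))-o(1)$.

### Previous results

Linial and Morgenstern proved the asymptotic bound $t_4\ge 12t_3^2/(1+16t_3)$, where $t_\ell=t(C_\ell,T)$. It gives the conjecture for $t_3\in\{0,1/32,1/8\}$. The best result known to us is the following.

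**Theorem 1** (Chan, Grzesik, Král' and Noel [2]). *Let $A$ be a tournament matrix.*

*(a) If $\sigma_3(A)\ge 1/72$, then $\sigma_4(A)\ge g(\sigma_3(A))$.*

*(b) If $\sigma_3(A)\ge1/32$, then equality holds if and only if $A_{ij}=\frac12+f_i-f_j$ for some $f_1,\dots,f_n\in[0,\frac12]$.*

*(c) Every tournament $T$ with $t(C_3,T)\ge1/72$ satisfies $t(C_4,T)\ge g(t(C_3,T))-o(1)$ as $|V(T)|\to\infty$. Parts (a) and (b) also hold for tournament limits. The condition in (b) then reads $W(x,y)=\frac12+f(x)-f(y)$ almost everywhere, for a measurable $f:[0,1]\to[0,\frac12]$.*

The proof of (a) in [2] optimizes over the whole complex spectrum of $A$. It uses Lagrange multipliers twice, with several determinant computations and a case analysis. It also relies on [5, Lemma 2.7], which minimizes $\sum x_i^4$ over non-negative reals with given $\sum x_i$ and $\sum x_i^3$. That lemma needs its own Lagrange argument and case analysis.

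Ma and Tang [6] generalized the lemma and applied the method to longer cycles in nearly regular tournaments. For 4-cycles they quote [2]. We know of no other proof of (a).

### What is new

Our main contribution is the proof of Theorem 1(a) in Section 2. It involves no optimization problem, no calculus and no form of the Linial–Morgenstern lemma. Beyond basic linear algebra, it uses only the Perron–Frobenius theorem: the spectral radius of a non-negative matrix is an eigenvalue with a non-negative eigenvector.

We keep two ideas from [2] and prove both here. One is the expansion of the traces in terms of the skew-symmetric part of $A$, used there for densities at least $1/32$. The other is to bound the spectral radius from below by means of $\operatorname{tr}A^3$. The fact that the eigenvalues have non-negative real parts goes back to Brauer and Gentry [1]. The new step is inequality (4) and its comparison with a cubic polynomial, which replaces all of the optimization. For earlier relations between eigenvalues and score vectors, see Kirkland [4].

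Section 3 completes the proof of Theorem 1. Sections 4 and 5, which are not needed for that theorem, contain two further results that we believe are new:

- a description of all extremal matrices with $1/72\le\sigma_3<1/32$;
- the bound $t(C_4,W)\ge\sqrt2\,t(C_3,W)^{3/2}$ for every tournament limit $W$.

The second result proves the conjecture at all densities $1/(8k^2)$, a case singled out in [5]. We do not settle the conjecture at the other positive densities below $1/72$.

## 2. Proof of Theorem 1(a)

Write $\sigma_\ell=\sigma_\ell(A)$, and put
$$e=n^{-1/2}(1,\dots,1)^{\mathsf T},\qquad S=\frac{A-A^{\mathsf T}}{n},\qquad M=\frac{2A}{n}=ee^{\mathsf T}+S .$$
The matrix $S$ is skew-symmetric, so $Sx\perp x$ for every real vector $x$. Let
$$D=|Se|^2,\qquad q=\max_{|x|=1}|Sx|^2 ,$$
where $|\cdot|$ is the Euclidean norm.

**Step 1: the traces.** Expand the powers of $ee^{\mathsf T}+S$. Since $e^{\mathsf T}S^je=\operatorname{tr}S^j=0$ for odd $j$, and $e^{\mathsf T}S^2e=-D$, we get
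$$\operatorname{tr}M=1,\qquad 8\sigma_3=\operatorname{tr}M^3=1-3D,\qquad 16\sigma_4=\operatorname{tr}M^4=1-4D+\operatorname{tr}S^4. \tag{1}$$
The number $q$ is the largest eigenvalue of the positive semidefinite matrix $-S^2=S^{\mathsf T}S$. If $q>0$ and $x$ is a corresponding eigenvector, then so is the orthogonal vector $Sx$. Hence
$$\operatorname{tr}S^4\ge 2q^2. \tag{2}$$

**Step 2: comparison with the construction.** Let $z\ge1/3$ correspond to $\sigma_3$ in the definition of $g$. The construction has part sizes
$$(x_1,x_2,x_3)=\begin{cases}(z,\,1-z,\,0)&\text{if } z\ge 1/2,\\ (z,\,z,\,1-2z)&\text{if } 1/3\le z<1/2.\end{cases}$$
Define $q_0,r\ge0$ by
$$\chi(t):=(t-x_1)(t-x_2)(t-x_3)=t^3-t^2+q_0t-r .$$
Newton's identities give
$$8\sigma_3=\sum x_i^3=1-3(q_0-r),\qquad 16g(\sigma_3)=\sum x_i^4=1-4(q_0-r)+2q_0^2 .$$
Comparing with (1), we find that $D=q_0-r$ and
$$16\bigl(\sigma_4-g(\sigma_3)\bigr)=\operatorname{tr}S^4-2q_0^2\ \ge\ 2(q^2-q_0^2). \tag{3}$$
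So it suffices to prove that $q\ge q_0$.

If $z\ge1/2$, then $r=0$ and $q\ge D=q_0$, as required. From now on assume that $1/3\le z<1/2$.

**Step 3: the spectral radius $\rho$ of $M$ is at least $1/3$.** Let $\lambda=\alpha+i\beta$ be an eigenvalue of $M$, with unit eigenvector $y\in\mathbb C^n$. Then $\lambda=|e^{\mathsf T}y|^2+y^*Sy$, and $y^*Sy$ is purely imaginary. Thus $0\le\alpha\le\rho$, and
$$\operatorname{Re}(\lambda^3)=\alpha^3-3\alpha\beta^2\le\rho^2\alpha .$$
Summing over all eigenvalues gives $1/9\le\operatorname{tr}M^3\le\rho^2\operatorname{tr}M=\rho^2$.

**Step 4: Pythagoras.** By the Perron–Frobenius theorem, $Mv=\rho v$ for some non-zero, non-negative vector $v$. Scale it so that $e^{\mathsf T}v=1$, and put $u=Sv$. The eigenvalue equation and its image under $S$ read
$$e=\rho v-u,\qquad Se=\rho u-Su .$$
In each equation, the two terms on the right are orthogonal.

Taking the inner product of the first equation with $v$ gives $\rho|v|^2=1$. Its squared norm then gives $|u|^2=1-\rho^2|v|^2=1-\rho$. The squared norm of the second equation gives
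$$D=\rho^2|u|^2+|Su|^2\le(1-\rho)(\rho^2+q). \tag{4}$$
In particular $\rho<1$, because $D=(1-8\sigma_3)/3>0$.

On the other hand, the equation $D=q_0-r$ can be rewritten as
$$D=(1-\rho)(\rho^2+q_0)+\chi(\rho).$$
Subtracting this from (4) yields
$$(1-\rho)(q-q_0)\ \ge\ \chi(\rho)=(\rho-z)^2\bigl(\rho-(1-2z)\bigr)\ \ge\ 0,$$
since $\rho\ge1/3\ge1-2z$. Hence $q\ge q_0$. ∎

## 3. Proof of Theorem 1(b) and (c)

**Part (b).** Here $q_0=D$, so by (3) equality holds if and only if $\operatorname{tr}S^4=2D^2$. We claim that this is equivalent to
$$S=he^{\mathsf T}-eh^{\mathsf T}\quad\text{for some vector }h. \tag{5}$$

Suppose that (5) holds. Subtracting a multiple of $e$ from $h$, we may assume that $h\perp e$. Then $Se=h$ and $-S^2=hh^{\mathsf T}+|h|^2ee^{\mathsf T}$. Therefore $\operatorname{tr}S^4=2|h|^4=2D^2$.

Conversely, suppose that $\operatorname{tr}S^4=2D^2$. Then $q=D$, by (2) and $q\ge D$. If $D=0$, then $S=0$ and (5) holds. Otherwise $e$ attains the maximum defining $q$, so $e$ and $h=Se$ are orthogonal eigenvectors of $-S^2$ with eigenvalue $D$. They account for all of $\operatorname{tr}S^4$, so $S$ vanishes on $\{e,h\}^\perp$. Together with $Se=h$ and $Sh=-De$, this gives (5).

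In coordinates, (5) says that $A_{ij}=\frac12+f_i-f_j$, where $f=\sqrt n\,h/2$. Since $0\le A_{ij}\le1$, any two of the $f_i$ differ by at most $1/2$. Adding a constant therefore puts them all in $[0,\frac12]$. ∎

**Part (c), tournaments.** Let $A$ be the adjacency matrix of $T$ with $\frac12$ on the diagonal. For $\ell=3,4$ we have
$$0\le\sigma_\ell(A)-t(C_\ell,T)=O(1/n),$$
since the difference comes from closed walks that use a diagonal entry. Now apply (a) and the uniform continuity of $g$.

**Part (c), limits.** Let $e$ be the constant function $1$ in $L^2[0,1]$, and let $S$ be the integral operator with kernel $2W-1$. It is skew-adjoint and Hilbert–Schmidt, and $M=ee^{\mathsf T}+S$ satisfies $\operatorname{tr}M^\ell=2^\ell t(C_\ell,W)$ for $\ell=3,4$.

The spectral theorem applies to the compact operator $-S^2$. So the formulas for $\operatorname{tr}M^3$ and $\operatorname{tr}M^4$ in (1), the relations (2) and (3), and the proof of (b) all hold unchanged. Condition (5) now reads $2W(x,y)-1=h(x)-h(y)$ almost everywhere. This proves (b) for limits, with $f=(h-\operatorname{ess\,inf}h)/2$ modified on a null set.

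For (a), average $W$ over the squares of the $n\times n$ grid to obtain a tournament matrix $A_n$. By Jensen's inequality, averaging does not increase
$$D=\int\Bigl(\int(2W(x,y)-1)\,dy\Bigr)^2dx .$$
Thus $\sigma_3(A_n)\ge t(C_3,W)\ge1/72$ by (1), and so $\sigma_4(A_n)\ge g(\sigma_3(A_n))$. The averaged kernels converge to $W$ in $L^1$, so $\sigma_\ell(A_n)\to t(C_\ell,W)$. Letting $n\to\infty$ completes the proof of Theorem 1. ∎

## 4. The extremal matrices with three parts

The concluding section of [2] constructs extremal examples with three or more parts. The next result shows that, for three parts, every extremal matrix is of that type.

**Proposition 2.** *Let $A$ be a tournament matrix of order $n$ with $1/72\le\sigma_3(A)<1/32$, and let $z$ correspond to $\sigma_3(A)$. Then $\sigma_4(A)=g(\sigma_3(A))$ if and only if, after relabelling the indices,*
$$A=\begin{pmatrix}A'&J\\0&A''\end{pmatrix},$$
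*where one diagonal block has order $zn$ and all entries $\frac12$, and the other has entries of the form $\frac12+f_i-f_j$.*

*Proof.* Put $w=1-2z$, so that $0<w\le z$.

Suppose that $A$ has this form. The constant block contributes the single non-zero eigenvalue $z$ to $M$. The other block has rank at most two, so all but two of its eigenvalues vanish. By (1), these two have sum $z+w>0$ and sum of cubes $z^3+w^3$. Hence they are $z$ and $w$, and equality follows.

Conversely, suppose that equality holds. Then $q=q_0>0$ and $\operatorname{tr}S^4=2q^2$, so $S$ has rank two. Thus $M$ has rank at most three, and $\operatorname{tr}M^2=1+\operatorname{tr}S^2=1-2q_0$. The traces of $M$, $M^2$ and $M^3$ are therefore the first three power sums of $z,z,w$. It follows that $z,z,w$ are the non-zero eigenvalues of $M$.

Relabel the indices so that $M$ is block upper triangular with irreducible diagonal blocks. All entries of $A$ above these blocks equal $1$. Each block has positive trace, so it carries at least one of the three eigenvalues. No block carries both copies of $z$, because the spectral radius of an irreducible non-negative matrix is an algebraically simple eigenvalue. Hence the first or the last block carries $z$ alone.

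Merge the remaining blocks into one. Comparing traces, the two resulting tournament matrices have orders $zn$ and $(z+w)n$. Their spectra show that both attain equality in Theorem 1(b), with part sizes $(1,0)$ and $(z,w)/(z+w)$ respectively. So both have entries of the form $\frac12+f_i-f_j$. The block of order $zn$ has $D=0$, so all its entries equal $\frac12$. ∎

## 5. Any number of equal parts

**Theorem 3.** *Every tournament limit $W$ satisfies $t(C_4,W)\ge\sqrt2\,t(C_3,W)^{3/2}$.*

Passing to step functions gives the same bound for tournament matrices, and for tournaments up to $O(1/n)$. At 3-cycle density $1/(8k^2)$ the bound equals $1/(16k^3)=g(1/(8k^2))$. So the Linial–Morgenstern conjecture holds at this density for every positive integer $k$.

*Proof.* Write $t_\ell=t(C_\ell,W)$. We may assume that $t_3>0$. In this proof put $z=\sqrt{8t_3}$, and define
$$d(x)=\int W(x,y)\,dy,\qquad \Delta(x,y)=d(x)-d(y),\qquad a(x,y)=\int W(y,\xi)W(\xi,x)\,d\xi .$$
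The identity $W(x,y)+W(y,x)=1$ gives $a(y,x)=a(x,y)+\Delta(x,y)$. In particular, $a\ge0$ and $a+\Delta\ge0$. By (1), $\operatorname{Var}d=D/4=(1-8t_3)/12$.

*Four identities.* Write $[F]=\iint W(x,y)F(x,y)\,dx\,dy$. If $F$ is symmetric, then $[F]=\frac12\iint F$. The following identities are equivalent to ones in [5]:
$$[a]=t_3,\qquad[a\Delta]=0,\qquad[a^2]=\frac{t_4}{2},\qquad[\Delta]=\frac{1-8t_3}{6}. \tag{6}$$
The first is the definition of $t_3$, and the second follows from the cyclic symmetry of the triangle. For the third, $[a^2]=[a(a+\Delta)]=\frac12\iint a(x,y)a(y,x)\,dx\,dy$. For the fourth, $[\Delta]=\int d^2-\int d(1-d)=2\operatorname{Var}d$.

*A pointwise inequality.* Put $u=|\Delta|$ and $s=4a+3\min(\Delta,0)$, so that $s\ge0$. Write $x_+=\max(x,0)$. Then
$$16a^2+12a\Delta-8za+3z(u-\Delta)=s(s+3u-2z)\ge-\Bigl(z-\tfrac32u\Bigr)_+^2\ge-\frac{(z-u)_+^3}{z}. \tag{7}$$
The equality follows by expanding, for each sign of $\Delta$. The first inequality comes from minimizing over $s\ge0$. The second is trivial for $u\ge\frac23z$, and otherwise follows from
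$$(z-u)^3-z\bigl(z-\tfrac32u\bigr)^2=u^2\bigl(\tfrac34z-u\bigr).$$

*Integration.* Let $U,U'$ be independent and uniform on $[0,z]$. Their difference has density $(z-|\tau|)_+/z^2$. So for each fixed value of $\Delta$,
$$\mathbb E|\Delta+U-U'|=u+2\,\mathbb E(U-U'-u)_+=u+\frac{(z-u)_+^3}{3z^2}.$$
Thus (7) says that
$$16a^2+12a\Delta-8za-3z\Delta+3z\,\mathbb E|\Delta+U-U'|\ge0 .$$
The last term is symmetric in $x$ and $y$. Let $X=d(x)+U$, where $x$ is uniform on $[0,1]$ and independent of $U$, and let $X'$ be an independent copy of $X$. Applying $2[\,\cdot\,]$ and using (6), we obtain
$$16t_4\ge z\bigl(8t_3+1-3\,\mathbb E|X-X'|\bigr). \tag{8}$$

We finish with the classical bound on the mean difference in terms of the variance [3, 7], whose proof we include. We have
$$\operatorname{Var}X=\frac{1-8t_3}{12}+\frac{z^2}{12}=\frac1{12}.$$
The distribution function $\Phi$ of $X$ is continuous, so $\Phi(X)$ is uniform on $[0,1]$ and also has variance $1/12$. By the Cauchy–Schwarz inequality,
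$$\mathbb E|X-X'|=2\,\mathbb E\bigl(X\operatorname{sgn}(X-X')\bigr)=2\,\mathbb E\bigl(X(2\Phi(X)-1)\bigr)=4\operatorname{Cov}(X,\Phi(X))\le\tfrac13 .$$
Now (8) gives $16t_4\ge 8t_3z=(8t_3)^{3/2}$, which is the claimed bound. ∎
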